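\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epr}{\hfill$\Box$\medskip}

\begin{document}

\title{Spreading and Localization for a Chemotaxis Model with Non-Diffusive Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Othmer--Stevens model $u_t=\Delta u-\theta\nabla\cdot(u\nabla z/z)$, $z_t=u$, for cells attracted by their own non-diffusing trail. The question is whether an initially localized population in $\R^n$ stays together or disperses. For data of any size and without symmetry, we prove the following:

(i) If $\theta<1$, every solution decays to zero, in every dimension.

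(ii) If $\theta=1$, every solution on the line converges to a positive profile carrying the whole mass, whereas every solution decays to zero for $n\ge2$.

(iii) If $\theta>1$ and $n\le2$, no mass escapes. Global solutions concentrate on a compact set lying in the initial support.

For $\theta>1$ and $n\ge3$ we show that both dispersal and trapping occur. The proofs use the quotient $u/z^\theta$ and a pointwise identity which, for $\theta\ge1$, turns the equation for the trail into a heat equation with a potential decreasing in time.
\end{abstract}

\section{Introduction: The statement of the problem}

Some organisms, myxobacteria for instance, deposit a substance which does not diffuse and which attracts later passers-by. Starting from reinforced random walks, Othmer and Stevens \cite{os} derived continuum models for this mechanism and asked when it suffices to produce aggregation. With logarithmic sensitivity and linear production the model is
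\begin{equation}\label{sys}
u_t=\nabla\cdot\Big(\nabla u-\theta\,\frac uz\,\nabla z\Big),\qquad z_t=u,\qquad x\in\R^n,\ t>0.
\end{equation}
Here $u$ is the cell density, $z$ is the accumulated trail, and $\theta>0$ measures the reinforcement. The system
\begin{equation}\label{sysv}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v/v),\qquad v_t=uv^\lambda,\qquad\lambda<1,
\end{equation}
reduces to (\ref{sys}) with $z=v^{1-\lambda}/(1-\lambda)$ and $\theta=\chi/(1-\lambda)$.

We release a finite population into an environment which is uniform outside a bounded set. Thus we always assume that
\begin{equation}\label{data}
u_0\ge0,\qquad M:=\int u_0>0,\qquad z_0>0,\qquad u_0,\ z_0-1\in C_c^\infty(B_{R_0}).
\end{equation}
The background value $1$ is a normalization, since (\ref{sys}) is invariant under $(u,z)\mapsto(cu,cz)$.

The problem is to decide, in terms of $\theta$ and $n$, whether the mass remains in a bounded region or is lost to infinity. It is the continuum counterpart of the localization problem for reinforced walks. The difficulty is that $z$ is never smoothed and never forgets, so that the drift at time $t$ depends on the whole history of the solution.

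Our approach is to use the unknown $w=u/z^\theta$, for which the system becomes
\begin{equation}\label{div}
(z^\theta w)_t=\nabla\cdot(z^\theta\nabla w),\qquad z_t=z^\theta w.
\end{equation}
An aggregate is then a region of very high conductivity. Two further ingredients make the analysis possible for large data:
\begin{itemize}
\item[(i)] A pointwise quantity which decreases in time when $\theta\ge1$ (Lemma \ref{lemQ}). It makes $z$ subharmonic outside $B_{R_0}$ and bounds the escaping mass.
\item[(ii)] For $\theta=1$ and $n=2$, an estimate showing that an aggregate loses a fixed fraction of its height on a positive proportion of the logarithmic time scales (Section \ref{secplane}).
\end{itemize}

We turn to earlier work. Levine and Sleeman \cite{ls} found explicit blow-up solutions of (\ref{sysv}) in one dimension in the limiting case $\lambda=1$. Stevens and Vel\'azquez \cite{sv} discussed, by formal asymptotics, how the behaviour depends on the exponent and the dimension. Kang, Stevens and Vel\'azquez \cite{ksv} studied global solutions and the formation of Dirac masses in one dimension. Ahn and Kang \cite{ak} proved local well-posedness and gave conditions for global existence and for blow-up. On $\R^n$, $n\ge3$, Sugiyama, Tsutsui and Vel\'azquez \cite{stv} constructed global solutions for small data. To our knowledge, the alternative between spreading and localization for general data in $\R^n$ has not been decided in any dimension.

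Several of our tools have a history. The substitution leading to (\ref{div}) is classical \cite{ft}. It is also used for spikes in a crime model \cite{kww,bww}, where the quotient is almost constant across a spike. One-sided pointwise bounds for the Laplacian of a non-diffusing component occur in haptotaxis \cite{tw}. The Schr\"odinger operator which appears for $\theta=1$ recalls the one attached to the vertex-reinforced jump process \cite{stz}. We also use the barrier of Keller and Osserman \cite{ke,oss}, a Faber--Krahn iteration in the manner of \cite{gr}, and Moser's logarithmic test function \cite{mo}.

Section 2 contains a formal computation of the threshold and the three theorems. The monotone quantity is introduced in Section 3, and a decay estimate is derived in Section 4. Section 5 treats $\theta<1$, Sections 6 and 7 treat $\theta=1$, and Section 8 treats $\theta>1$. Section 9 lists what remains open.

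\section{Large time behaviour: Formal argument and main results}

We begin with a heuristic, which is not used in the proofs. Put
\[
h=\int_1^z\zeta^{-\theta}\,d\zeta,\qquad\mbox{so that}\qquad h_t=w.
\]
Suppose that an aggregate of fixed size persists. On it $z$ is of order $t$ and $w$ is of order $t^{-\theta}$. In view of (\ref{div}), it acts as a conductor held at the potential $t^{-\theta}$.

For $n\ge3$ such a conductor loses mass at a rate at least of order $t^{-\theta}$. The total loss is finite only if $\theta>1$.

For $n\le2$ the potential is felt up to distance $\sqrt t$, so that $h(x,t)\approx\int_{|x|^2}^ts^{-\theta}ds$. If $\theta>1$, the surroundings are hardly modified. If $\theta<1$, then $z$ is of order $t$ on a ball of radius $\sqrt t$, which contradicts $\int(z-z_0)=Mt$. If $\theta=1$, then $z\approx t/|x|^2$ and $u\approx|x|^{-2}$. This tail is integrable for $n=1$ and just fails to be so for $n=2$.

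\medskip

We now state the results. Let $(u,z)$ be the classical solution of (\ref{sys}), (\ref{data}) and let $T\le\infty$ be its maximal existence time (see Section 3). We say that the solution \emph{localizes} if
\[
\lim_{R\to\infty}\ \sup_{t<T}\int_{|x|>R}u(x,t)\,dx=0.
\]
We call it \emph{diffusive} if $T=\infty$, $z$ is bounded, $\|u(t)\|_\infty\le Ct^{-n/2}$, and
\begin{equation}\label{gauss}
t^{n/2}u(\sqrt t\,x,t)\to M(4\pi)^{-n/2}e^{-|x|^2/4}\quad\mbox{in the sense of distributions as }t\to\infty.
\end{equation}
Unless stated otherwise, positive constants $c,C$ depend on $n$, $\theta$ and the data, but not on $x$ or $t$.

Below the threshold, all solutions spread.

\begin{theorem}\label{thsub}
Let $0<\theta<1$. Then $T=\infty$ and the following holds.
\begin{itemize}
\item[(a)] If $n=1$, then $\|u(t)\|_\infty\le Ct^{-(1-\theta)/(2-\theta)}$ for $t\ge2$.
\item[(b)] If $n=2$, then $\|u(t)\|_\infty\le Ct^{-1}(\log t)^{\theta/(1-\theta)}$ for $t\ge2$.
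\item[(c)] If $n\ge3$, the solution is diffusive.
\end{itemize}
\end{theorem}

At the threshold, the dimension alone decides.

\begin{theorem}\label{thcrit}
Let $\theta=1$. Then $T=\infty$ and the following holds.
\begin{itemize}
\item[(a)] If $n=1$, the solution localizes. More precisely, $u(t)\to u_\infty$ in $L^1(\R)$, where $u_\infty\in C^1(\R)$ satisfies
\[
\int u_\infty=M,\qquad 0<u_\infty(x)\le\frac{C}{1+x^2}.
\]
\item[(b)] If $n=2$, there is $\gamma>0$, depending on the data, such that $\|u(t)\|_\infty\le C(1+t)^{-\gamma}$.
\item[(c)] If $n\ge3$, the solution is diffusive.
\end{itemize}
\end{theorem}

For the last theorem, let $\Sigma$ be the set of points $x$ such that $z$ is unbounded on $V\times(0,T)$ for every neighbourhood $V$ of $x$. Define
\begin{equation}\label{defQ}
Q=z^{-\theta}\Big(u-\Delta z+\frac\theta2\frac{|\nabla z|^2}{z}\Big),\qquad Q_0=Q(\cdot,0).
\end{equation}
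Note that $Q_0$ vanishes outside the supports of $u_0$ and $z_0-1$.

\begin{theorem}\label{thsuper}
Let $\theta>1$. Then $\Sigma$ is a compact subset of $\{Q_0>0\}$. Let $U$ be any open set containing $\Sigma$. Outside $U$ we have $z\le C_U$ and $u\le C_U/(1+t)$. Moreover:
\begin{itemize}
\item[(a)] If $n\le2$, the solution localizes and $\Sigma\ne\emptyset$. If $T=\infty$, then $\int_Uu(t)\to M$.
\item[(b)] If $n\ge3$ and $\|u_0\|_\infty^{n-2}M^2$ is small enough, depending on $n,\theta,z_0$, the solution is diffusive.
\item[(c)] If $n\ge3$ and the data are radial, then
\[
\int_{|x|>4R_0}u(t)\le M^*:=C(n,\theta)R_0^{n-2}\qquad\mbox{for all }t<T.
\]
If $M>M^*$, then $\Sigma\neq\emptyset$, and $\liminf_{t\to\infty}\int_Uu(t)\ge M-M^*$ provided $T=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
The condition $T=\infty$ is automatic for $\theta\le1+2/n$, by Lemma \ref{lemglob}. Part (b) is a small data statement of the same kind as \cite{stv}. It is included for comparison with (c).}
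\end{remark}

\section{Change of variables and a monotone quantity}

Since $\nabla z=z^\theta\nabla h$, system (\ref{div}) can be written as
\begin{equation}\label{eqw}
w_t=\Delta w+\theta z^{\theta-1}\big(\nabla h\cdot\nabla w-w^2\big),\qquad z_t=z^\theta w.
\end{equation}

The local theory is routine. For $k\ge n+2$, the nonlinear terms of (\ref{eqw}) are locally Lipschitz from $\{(w,z-1)\in W^{k,1}\times W^{k,1}:\inf z>0\}$ to $W^{k-1,1}\times W^{k,1}$. The heat semigroup gains one derivative at the cost of a factor $t^{-1/2}$. Duhamel's formula and the contraction principle therefore give a unique maximal solution. By the tame product estimates and the singular Gronwall inequality,
\[
(w,z-1)\in C^1([0,T);W^{k,1}(\R^n))\qquad\mbox{for all }k,
\]
and the solution continues as long as $w$ and $z$ are bounded in $W^{1,\infty}$. This regularity justifies all integrations by parts below.

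By the maximum principle, $w>0$ for $t>0$. Hence $z$ increases in time, $z\ge z_*:=\min z_0>0$, and
\begin{equation}\label{mass}
\int u(t)=M,\qquad\int(z(t)-z_0)=Mt.
\end{equation}
We write
\[
\omega(t)=\|w(t)\|_\infty,\qquad Z(t)=\|z(t)\|_\infty.
\]

\begin{lemma}\label{lemmax}
The function $\omega$ is nonincreasing. If $\theta\ge1$, then $\omega(t)\le C/(1+t)$. If $\theta\le1$, then
\begin{equation}\label{uZ}
Z(t)\le C(1+t),\qquad\|u(t)\|_\infty\le\frac{Z(t)}{\theta t}.
\end{equation}
\end{lemma}

\pf We compare $w$ in (\ref{eqw}) with functions of $t$ alone. Constants are supersolutions. For $\theta\ge1$, so are the solutions of $y'=-\theta z_*^{\theta-1}y^2$.

Let $\theta\le1$. On $[0,t]$ we have $z^{\theta-1}\ge Z(t)^{\theta-1}$. Hence $\omega(t)\le Z(t)^{1-\theta}/(\theta t)$, which gives the bound for $u$.

Next put $\bar z=Z(0)+1+At$ and $\bar w=A\bar z^{-\theta}$, with $A$ chosen so that $\bar w(0)=\omega(0)$. Then $\bar w'=-\theta\bar z^{\theta-1}\bar w^2$. As long as $z\le\bar z$, the function $\bar w$ is a supersolution, so $w\le\bar w$ and $\int_z^{\bar z}\zeta^{-\theta}d\zeta$ is nondecreasing in time. Thus $z\le\bar z$ on $[0,T)$.
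\epr

The following identity is used throughout the paper.

\begin{lemma}\label{lemQ}
The function $Q$ defined in (\ref{defQ}) satisfies
\begin{align}
Q&=w-\Delta h-\frac\theta2z^{\theta-1}|\nabla h|^2,\label{Qh}\\
Q_t&=-\theta z^{\theta-1}w^2-\frac{\theta(\theta-1)}2z^{2\theta-2}w|\nabla h|^2.\label{Qt}
\end{align}
If $\theta\ge1$, then $Q(\cdot,t)<Q_0$ for $t>0$, and
\begin{equation}\label{subh}
\Delta z\ge u-z^\theta Q\quad\mbox{in }\R^n,\qquad\Delta z\ge u\quad\mbox{for }|x|\ge R_0.
\end{equation}
\end{lemma}

\pf Formula (\ref{Qh}) follows from $z^\theta\Delta h=\Delta z-\theta|\nabla z|^2/z$. Differentiating it and using $h_t=w$, $z_t=z^\theta w$, we get
\[
Q_t=w_t-\Delta w-\theta z^{\theta-1}\nabla h\cdot\nabla w-\frac{\theta(\theta-1)}2z^{2\theta-2}w|\nabla h|^2.
\]
By (\ref{eqw}), this is (\ref{Qt}). The remaining claims follow from (\ref{defQ}) and (\ref{Qt}).
\epr

For $\theta\ge1$ we record two consequences of (\ref{subh}). First, $z\ge1$ outside $B_{R_0}$ and $z\to1$ at infinity, so the maximum principle gives
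\begin{equation}\label{outmax}
\sup_{|x|\ge r}z(x,t)=\max_{|x|=r}z(x,t),\qquad r\ge R_0.
\end{equation}
Second, let $\eta\ge0$ be smooth, zero in $B_{R_0}$ and constant near infinity. Then
\begin{equation}\label{outmass}
\int u\eta\le\int(z-1)\Delta\eta\le\|\Delta\eta\|_1\,\sup_{\operatorname{supp}\eta}z(\cdot,t).
\end{equation}
We fix a smooth function $\kappa:\R\to[0,1]$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa=1$ on $[2,\infty)$, from which the functions $\eta$ will be built.

\begin{lemma}\label{lemglob}
If $T<\infty$, then $Z(t)\to\infty$ as $t\to T$. If $\theta\le1+2/n$, then $T=\infty$.
\end{lemma}

\pf Suppose that $T<\infty$ and $z$ is bounded. Let $G(t)=\sup_{[0,t]}\|\nabla h\|_\infty$. By (\ref{Qh}) and (\ref{Qt}), we have $\|\Delta h(t)\|_\infty\le C(1+G(t)^2)$.

For $s<t<T$ we apply the interpolation inequality $\|\nabla g\|_\infty^2\le C_n\|g\|_\infty\|\Delta g\|_\infty$ to $g=h(t)-h(s)$. Since $\|g\|_\infty\le\omega(0)(T-s)$, we obtain
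\[
G(t)^2\le2G(s)^2+C(T-s)(1+G(t)^2),
\]
with $C$ independent of $s$. Taking $s$ close to $T$ shows that $G$ is bounded. The drift in (\ref{eqw}) is then bounded, and Duhamel's formula bounds $\nabla w$. This contradicts the maximality of $T$.

For $\theta\le1$, the second claim now follows from (\ref{uZ}). Let $1<\theta\le1+2/n$ and suppose that $T<\infty$. By Lemma \ref{lemQ}, $-\Delta z\le CZ^\theta$. The mean of $z(t)$ over a ball of radius $r$ centred at a maximum point is therefore at least $Z-Cr^2Z^\theta$. For $r=cZ^{-(\theta-1)/2}$, the integral of $z(t)$ over this ball is at least $cZ^{1-n(\theta-1)/2}\ge c$, while $r\to0$ as $t\to T$. This is impossible, because by (\ref{mass}) the functions $z(t)-z_0$ increase to an integrable limit.
\epr

Finally, we recall the Keller--Osserman bound in the form we need.

\begin{lemma}\label{lemKO}
Let $p>1$, $a>0$, $b\ge0$. If $v\in C^2(\overline{B_r(x_0)})$ satisfies $\Delta v\ge av^p$ wherever $v>b$, then
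\[
v(x_0)\le b+C(n,p)(ar^2)^{-1/(p-1)}.
\]
\end{lemma}

\pf For $A^{p-1}=C(n,p)r^2/a$, the function $V=A(r^2-|x-x_0|^2)^{-2/(p-1)}$ satisfies $\Delta V\le aV^p$ and is infinite on the boundary. At a positive maximum of $v-V-b$ we would have $av^p\le\Delta v\le\Delta V\le aV^p<av^p$. Hence $v\le b+V$.
\epr

\section{A decay estimate}

In this section $\theta>0$ is arbitrary. We show that $w$ decays at the rate of the heat equation under an integral condition on the conductivity.

\begin{lemma}\label{lemdecay}
Let $n\ge2$, $q>n/2$ and $T_1\le T$. Suppose that
\begin{equation}\label{hyp}
\int_Az(t)^{\theta q}\le\Lambda\big(|A|+t^{n/2}\big)\qquad\mbox{for all measurable }A\subset\R^n,\ 0<t<T_1.
\end{equation}
Then $\omega(t)\le CMt^{-n/2}$ on $(0,T_1)$, where $C$ depends only on $n,\theta,q,\Lambda,z_*$.
\end{lemma}

\pf Fix $t<T_1$ and put $\nu=2/n-1/q>0$. Let $g\in H^1(\R^n)$ vanish outside a set $A$ with $|A|\le at^{n/2}$, where $a\le1$. The H\"older and Sobolev inequalities give, for $s\le t$,
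\begin{equation}\label{FK}
\int z(s)^\theta g^2\le\Big(\int_Az(t)^{\theta q}\Big)^{1/q}\,C|A|^\nu\int|\nabla g|^2\le Ct\,a^\nu\int|\nabla g|^2.
\end{equation}
For $k\ge0$ let $E_k(s)=\int z^\theta(w-k)_+^2$. By (\ref{div}),
\begin{equation}\label{energy}
E_k'=-2\int z^\theta|\nabla(w-k)_+|^2-\int(z^\theta)_t(w-k)_+(w+k)\le-2z_*^\theta\int|\nabla(w-k)_+|^2.
\end{equation}
Given $k>0$, set
\[
k_j=k(1-2^{-j}),\qquad s_j=t(1-2^{-j-1}),\qquad a_j=\frac{4^{j+1}E_{k_j}(s_j)}{z_*^\theta k^2t^{n/2}}.
\]
For $s\ge s_j$, Chebyshev's inequality gives $|\{w(s)>k_{j+1}\}|\le a_jt^{n/2}$. If $0<a_j\le1$, then (\ref{FK}) and (\ref{energy}) yield $E_{k_{j+1}}'\le-c\,t^{-1}a_j^{-\nu}E_{k_{j+1}}$ on $[s_j,s_{j+1}]$. Therefore
\[
a_{j+1}\le4a_j\exp\big(-c\,2^{-j}a_j^{-\nu}\big).
\]
Choose $\delta\le1$ with $4\exp(-c\delta^{-\nu})\le2^{-1/\nu}$. If $a_0\le\delta$, induction gives $a_j\le\delta2^{-j/\nu}$. Then $E_k(t)=0$, that is, $\omega(t)\le k$.

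Since $E_0(t/2)=\int uw\le M\omega(t/2)$, the condition $a_0\le\delta$ holds for $k^2=CM\omega(t/2)t^{-n/2}$. Thus $F(t)=t^{n/2}\omega(t)$ satisfies $F(t)^2\le CMF(t/2)$. As $F$ is bounded on bounded intervals, we conclude that $F\le CM$.
\epr

To check (\ref{hyp}) we use that $z\le2(z-z_0)$ wherever $z\ge2Z(0)$. By (\ref{mass}), for $p\ge1$,
\begin{equation}\label{zp}
\int_Az(t)^p\le(2Z(0))^p|A|+2Mt\,Z(t)^{p-1}.
\end{equation}
For a global solution, (\ref{hyp}) is trivial for $t\le1$, since $z\le Z(1)$ there.

\begin{lemma}\label{lemgauss}
If $n\ge3$ and $z$ is bounded, the solution is diffusive.
\end{lemma}

\pf Lemmas \ref{lemglob} and \ref{lemdecay} give $T=\infty$ and $\omega(t)\le C(1+t)^{-n/2}$. It remains to prove (\ref{gauss}). Using $n\ge3$, $h_t=w$ and (\ref{energy}) with $k=0$, we find
\[
\|w(s)\|_2\le C(1+s)^{-3/4},\qquad\|z(s)^\theta-1\|_2\le C\|h(s)\|_2\le C(1+s)^{1/4},
\]
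\[
\int_s^{2s+1}\|\nabla w\|_2\le C\big((1+s)E_0(s)\big)^{1/2}\le C(1+s)^{-1/4}.
\]
For $\varphi\in C_c^\infty$ let $\Phi(s)=e^{(t-s)\Delta}[\varphi(\cdot/\sqrt t)]$. Then $|\nabla\Phi|\le Ct^{-1/2}$, $|\Phi_s|\le Ct^{-1}$, and
\[
\frac d{ds}\int u\Phi=\int(z^\theta-1)(w\Phi_s-\nabla w\cdot\nabla\Phi).
\]
Summing over dyadic intervals, the integral of the right-hand side over $(0,t)$ is $O(t^{-1/2}\log t)$. Since $\int u_0\Phi(0)\to M(e^\Delta\varphi)(0)$, (\ref{gauss}) follows.
\epr

\section{Proof of Theorem \ref{thsub}}

Let $\theta<1$. Then $T=\infty$ by Lemma \ref{lemglob}, and $h=(z^{1-\theta}-1)/(1-\theta)$.

Suppose first that $n\ge2$, and take $q=n/(2\theta)>n/2$. By (\ref{zp}) with $p=n/2$ and the bound $Z\le C(1+t)$, condition (\ref{hyp}) holds. Thus $\omega(t)\le C(1+t)^{-n/2}$.

If $n\ge3$, then $\omega$ is integrable. Hence $h$ and $z$ are bounded, and Lemma \ref{lemgauss} gives (c). If $n=2$, then $Z^{1-\theta}\le C\log t$ for $t\ge2$, and (b) follows from $u\le Z^\theta\omega$.

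Now let $n=1$ and put $m(x,t)=\int_{-\infty}^xu\in[0,M]$. By (\ref{div}), $m_t=z^\theta w_x$, so that
\[
h_x(x,t)-h_x(x,0)=\int_0^tz(x,s)^{-\theta}m_s(x,s)\,ds.
\]
The factor $z^{-\theta}$ is positive and decreasing in $s$. By the second mean value theorem, the integral is at most $Mz_*^{-\theta}$ in absolute value. Hence $z^{1-\theta}$ is Lipschitz in $x$, uniformly in $t$. It follows that $z\ge cZ$ on an interval of length $cZ^{1-\theta}$. When $Z$ is large, (\ref{mass}) gives $cZ^{2-\theta}\le Mt$. Together with (\ref{uZ}), this proves (a).
\epr

\section{The critical exponent in dimensions $n\ne2$}\label{seccrit}

In this section and the next, $\theta=1$. Thus $T=\infty$ and $h=\log z$. Put $\tau=t+1/\omega(0)$. The function $1/\tau$ solves the first equation in (\ref{eqw}), so that
\begin{equation}\label{tau}
w\le\frac1\tau,\qquad u\le\frac z\tau,\qquad\frac z\tau\ \mbox{ is nonincreasing in }t.
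\end{equation}
For $\psi=\sqrt z$ we have $\psi_t=\frac12w\psi$, and Lemma \ref{lemQ} becomes
\begin{equation}\label{schr}
\Delta\psi=\tfrac12(w-Q)\psi,\qquad Q=Q_0-P,\qquad P(x,t)=\int_0^tw(x,s)^2\,ds.
\end{equation}

We shall use Harnack's inequality \cite[Theorem 8.20]{gt}: if $\psi>0$ and $|\Delta\psi|\le Ar^{-2}\psi$ in a ball of radius $2r$, then $\sup\psi\le C(n,A)\inf\psi$ in the concentric ball of radius $r$. By (\ref{tau}), the potential in (\ref{schr}) is bounded uniformly in $x$ and $t$. Hence
\begin{equation}\label{harn}
\sup_{B_r(x)}z(t)\le C_r\inf_{B_r(x)}z(t)\qquad\mbox{for all }x,\ t.
\end{equation}
Integrating (\ref{Qh}) over $\R^n$, we also obtain
\begin{equation}\label{dirich}
\frac12\int|\nabla h|^2=\int w-\int Q_0+\int_0^t\!\!\int w^2,\qquad\mbox{where}\quad\tau\int w^2\le\int w\le\frac M{z_*}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{thcrit} (a):}
By (\ref{tau}), $z/\tau$ decreases to a bounded function $u_\infty\ge0$. By (\ref{schr}), $\psi/\sqrt\tau$ is bounded in $W^{2,\infty}(\R)$, so $u_\infty\in C^1$. Fatou's lemma and (\ref{mass}) give $\int u_\infty\le M$.

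Let $|x|\ge R_0$ and $z(x,t)>2$. There is $t_1<t$ with $z(x,t_1)=2$, that is, $\int_0^{t_1}w(x,s)\,ds=\log2$. The monotonicity in (\ref{tau}) gives $2/t_1\ge z(x,t)/\tau$. By the Cauchy--Schwarz inequality,
\[
P(x,t)\ge\frac{(\log2)^2}{t_1}\ge\frac{c\,z(x,t)}\tau.
\]
Thus $z_{xx}\ge cz^2/\tau$ at such points, by (\ref{subh}). Lemma \ref{lemKO} with $r=|x|/2$ yields
\begin{equation}\label{tail}
z(x,t)\le2+\frac{C\tau}{x^2},\qquad|x|\ge2R_0.
\end{equation}
In particular $u_\infty\le C/(1+x^2)$.

For large $t$ we take $\eta=\kappa(|x|/\sqrt\tau)$ in (\ref{outmass}). With (\ref{tail}) this gives $\int_{|x|>2\sqrt\tau}u\le C\tau^{-1/2}$. For $|x|\le2\sqrt\tau$ we use $u\le z/\tau$ and (\ref{tail}). Altogether,
\[
\int_{|x|>R}u(t)\le\frac CR+\frac C{\sqrt\tau},\qquad R\ge2R_0.
\]
On bounded sets, $(u-u_\infty)_+\le z/\tau-u_\infty\to0$ in $L^1$. Therefore $\int_\R(u-u_\infty)_+\to0$. This forces $\int u_\infty\ge M$. Hence $\int u_\infty=M$, and
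\[
\|u-u_\infty\|_1=2\int(u-u_\infty)_+\to0.
\]
Finally, (\ref{harn}) passes to the limit, so $u_\infty>0$ everywhere.
\epr

\noindent{\bf Proof of Theorem \ref{thcrit} (c):}
By (\ref{dirich}) and Sobolev's inequality, $\|h\|_{2n/(n-2)}^2\le C\log(2+t)$. By (\ref{harn}), the oscillation of $h$ on unit balls is bounded. Thus $\|h\|_\infty\le C\sqrt{\log(2+t)}$, and in particular $Z^{n-1}\le C(1+t)^{1/2}$.

Since $n\ge3$, (\ref{zp}) with $p=n$ shows that (\ref{hyp}) holds with $q=n$. So $\omega$ is integrable, $z$ is bounded, and Lemma \ref{lemgauss} applies.
\epr

\section{The critical exponent in the plane}\label{secplane}

We now prove Theorem \ref{thcrit} (b). By (\ref{tau}), it suffices to show that
\begin{equation}\label{goal}
Z(t)\le C\tau^{1-\gamma}\qquad\mbox{for some }\gamma\in(0,\tfrac12].
\end{equation}
We use the logarithmic time $s=\log\tau$ and set $R=4R_0$. The quantity to be estimated is
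\begin{equation}\label{sigma}
\sigma=1-\tau w=-\partial_s\log(z/\tau)\ge0.
\end{equation}

\medskip\noindent{\bf Step 1: Bounds in the outer region.}
By (\ref{schr}), $\psi_t=\Delta\psi+\frac12Q\psi$ and $Q_t=-w^2$. So $v=\psi_t=\frac12w\psi\ge0$ satisfies
\[
v_t=\Delta v+\big(\tfrac12Q-w\big)v\le\Delta v\qquad\mbox{for }|x|>R_0.
\]
In this region $v(\cdot,0)=0$, so $v$ remains a subsolution when extended by zero to $t<0$. Moreover $\int v=\frac12\int uz^{-1/2}\le C$. For $|x|\ge2R_0$ and $r=|x|/2$, the mean value inequality for subsolutions of the heat equation gives
\[
v(x,t)\le\frac C{r^4}\int_{t-r^2}^t\int_{B_r(x)}v\le\frac C{|x|^2}.
\]
Since $\psi\ge1$ there, we have found $K\ge1$ such that
\begin{equation}\label{wout}
w\le\min\Big(\frac1\tau,\frac K{|x|^2}\Big),\qquad|x|\ge2R_0.
\end{equation}
It follows that $P\le C/|x|^2$, and so $0\le\Delta\psi\le C|x|^{-2}\psi$ for $|x|\ge2R_0$. Harnack's inequality, together with (\ref{outmax}) and (\ref{harn}), yields
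\begin{equation}\label{circ}
\max_{|x|=r}z\le C\min_{|x|=r}z\quad(r\ge R),\qquad\qquad Z\le C\min_{|x|=R}z.
\end{equation}

\medskip\noindent{\bf Step 2: A high aggregate produces many good scales.}
Let $e(s)=\tau\int w^2\,dx$, which is bounded by (\ref{dirich}). Call an integer $j$ \emph{good} if $e\ge1$ at some point of $[j,j+1]$.

Suppose that $Z\ge\tau^{1/2}$ at some large time $s$. Then $h\ge s/2-C$ on $|x|=R$ by (\ref{circ}), while $h\le K$ on $|x|=\sqrt\tau$ by (\ref{wout}). The Cauchy--Schwarz inequality along rays gives
\[
\frac12\int|\nabla h|^2\ge\frac{\pi(s/2-C)^2}{\log(\sqrt\tau/R)}=\Big(\frac\pi2+o(1)\Big)s.
\]
By (\ref{dirich}), the integral of $e$ up to time $s$ is then at least $\frac32s$. Since $e$ is bounded, there are at least $cs$ good integers $j\le s-3$.

\medskip\noindent{\bf Step 3: At a good scale the resistance is bounded.}
Let $j$ be good and large. In Steps 3 and 4 the constants do not depend on $j$. Take a time with $s\in[j,j+1]$ and $e\ge1$, and let $\rho=\sqrt\tau/3$ at that time.

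Since $w\le1/\tau$, the disc $B_\rho$ contributes at most $\pi/9<1/2$ to $e$. Hence
\[
\int_{|x|>\rho}w\ge\tau\int_{|x|>\rho}w^2\ge\frac12.
\]
By (\ref{schr}), the mean $\bar\psi(r)$ of $\psi$ over the circle $|x|=r$ satisfies
\[
-2\pi r\,\bar\psi'(r)=\int_{|x|>r}\Delta\psi\ge\frac12\int_{|x|>r}w\ge\frac14,\qquad R\le r\le\rho.
\]
Thus $\bar\psi(r)\ge1+\frac1{8\pi}\log(\rho/r)$. By (\ref{circ}) and the monotonicity of $z$ in time,
\[
z\ge c\big(1+\log(\rho/|x|)\big)^2\qquad\mbox{for }R\le|x|\le\rho,\quad s\ge j+1.
\]
For $s\in[j+1,j+3]$, the radius $L=\sqrt{2K\tau}$ is at most $C\rho$, and $z\ge1$ for $|x|\ge\rho$. We conclude that
\begin{equation}\label{resist}
\int_R^L\frac{dr}{r\,z(r\xi,t)}\le C\qquad\mbox{for all }\xi\in S^1,\quad s\in[j+1,j+3].
\end{equation}

\medskip\noindent{\bf Step 4: A lower bound for $\sigma$.}
Since $z\sigma=z-\tau u$, we have
\[
(z\sigma)_t=-\tau u_t=\nabla\cdot(z\nabla\sigma).
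\]
The strong maximum principle gives $\sigma>0$ for $t>0$. Define
\[
\Gamma(\sigma)=2\sigma-1-\log(2\sigma)\quad\mbox{for }\sigma\le\tfrac12,\qquad\Gamma(\sigma)=0\quad\mbox{for }\sigma>\tfrac12.
\]
This function is nonnegative and locally $C^{1,1}$, with $\Gamma''\ge(\Gamma')^2$ and $-\sigma\Gamma'\le1$. Put
\[
f=\Gamma(\sigma),\qquad D=\int z|\nabla f|^2,\qquad Y=\frac1\tau\int zf.
\]
By (\ref{wout}), $f$ vanishes for $|x|\ge L$. Using $u\le z/\tau$, we compute
\[
\frac d{dt}\int zf=-\int z\,\Gamma''(\sigma)|\nabla\sigma|^2+\int u\big(f-\sigma\Gamma'(\sigma)\big)\le-D+Y+M.
\]
The left-hand side equals $Y+dY/ds$. Therefore
\begin{equation}\label{odeY}
\frac{dY}{ds}\le M-D.
\end{equation}

Let $s\in[j+1,j+3]$. Integrating inward along rays and using (\ref{resist}), we get
\begin{equation}\label{trace}
\int_{S^1}f(r\xi)^2\,d\xi\le CD\qquad\mbox{for all }r\ge R.
\end{equation}
Poincar\'e's inequality with a boundary term then gives $\int_{B_R}f^2\le CD$. By (\ref{circ}), (\ref{mass}) and $Z\le C\tau$,
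\[
\int zf\le Z\int_{B_R}f+C\sqrt D\int_R^L\Big(\max_{|x|=r}z\Big)r\,dr\le C\sqrt D\Big(\tau+\int_{B_L}z\Big)\le C\tau\sqrt D.
\]
Thus $D\ge cY^2$, and (\ref{odeY}) implies $dY/ds\le M-cY^2$ on $[j+1,j+3]$. This forces $Y\le C$ at $s=j+2$, whatever the value at $s=j+1$. Returning to (\ref{odeY}), we obtain $\int_{j+2}^{j+3}D\,ds\le C$.

By (\ref{trace}), the mean of $f$ over $\{|x|=R\}\times[j+2,j+3]$ is bounded. Since $-\log\sigma\le f+2$, Jensen's inequality gives
\begin{equation}\label{loss}
\int_{j+2}^{j+3}\int_{S^1}\sigma(R\xi,t)\,d\xi\,ds\ge c.
\end{equation}

\medskip\noindent{\bf Step 5: Conclusion.}
Fix a large time. If $Z<\tau^{1/2}$, then (\ref{goal}) holds at this time. Otherwise, Step 2 provides at least $cs$ good integers $j\le s-3$, and all but a fixed number of them are large enough for Steps 3 and 4. We add up the corresponding inequalities (\ref{loss}). By (\ref{sigma}), the mean of $\log(z/\tau)$ over $|x|=R$ is at most $C-\gamma s$, for a fixed $\gamma\in(0,\frac12]$. Now (\ref{circ}) gives (\ref{goal}). This completes the proof of Theorem \ref{thcrit}.
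\epr

\section{Proof of Theorem \ref{thsuper}}

Let $\theta>1$. The set $\Sigma$ is closed by definition. Let $Q_0(x_0)\le0$ and fix $t_1\in(0,T)$. By Lemma \ref{lemQ}, $Q(x_0,t_1)<0$. So there are $a>0$ and a ball around $x_0$ on which $Q\le-a$ for all $t\ge t_1$. On this ball $\Delta z\ge az^\theta$ by (\ref{subh}), and Lemma \ref{lemKO} bounds $z$ near $x_0$ uniformly in time. Hence $\Sigma\subset\{Q_0>0\}$, and $\Sigma$ is compact.

Let $U\supset\Sigma$ be open. By compactness, $z$ is bounded on $\overline{B_{R_0}}\setminus U$ and on $|x|=R_0$. By (\ref{outmax}), it is bounded for $|x|\ge R_0$ as well. Lemma \ref{lemmax} then gives
\begin{equation}\label{offU}
u\le z^\theta\omega\le\frac{C_U}{1+t}\qquad\mbox{outside }U.
\end{equation}
If $\Sigma=\emptyset$, we may take $U=\emptyset$. In that case $z$ is bounded, $T=\infty$, and $u\to0$ uniformly.

\medskip

(a) For large $L$, we use (\ref{outmass}) with
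\[
\eta=\kappa(|x|/L)\quad(n=1),\qquad\qquad\eta=\kappa(\log|x|/\log L)\quad(n=2).
\]
Then $\|\Delta\eta\|_1$ equals $C/L$ and $C/\log L$, respectively. Since $z$ is bounded outside $B_{R_0}$, the solution localizes. Uniform decay of $u$ is thus incompatible with conservation of mass, so $\Sigma\ne\emptyset$. If $T=\infty$, localization and (\ref{offU}) give $\int_{\R^n\setminus U}u\to0$.

\medskip

(b) As long as $Z\le2Z(0)$, Lemmas \ref{lemmax} and \ref{lemdecay} give $\omega(t)\le C\min(\|u_0\|_\infty,Mt^{-n/2})$, where $C=C(n,\theta,z_0)$. Consequently
\[
z-z_0\le(2Z(0))^\theta\int_0^t\omega\le C\|u_0\|_\infty^{1-2/n}M^{2/n}.
\]
If the right-hand side is less than $Z(0)$, the bound $Z\le2Z(0)$ persists. Lemma \ref{lemgauss} then applies.

\medskip

(c) By uniqueness, the solution is radial. For $r=|x|\ge R_0$, the function $r^{n-1}z_r$ is nondecreasing by (\ref{subh}). Hence
\[
z(r)-1=-\int_r^\infty z_r(\varrho)\,d\varrho\le-r^{n-1}z_r(r)\int_r^\infty\varrho^{1-n}\,d\varrho=-\frac{r\,z_r(r)}{n-2}.
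\]
We insert this lower bound for $|\nabla z|$ in the second term of (\ref{Qt}):
\[
-Q\ge\frac{\theta(\theta-1)}2\int_0^tz^{-\theta-2}|\nabla z|^2z_t\,dt'
\ge\frac{\theta(\theta-1)(n-2)^2}{2r^2}\int_1^{z}\frac{(\zeta-1)^2}{\zeta^{\theta+2}}\,d\zeta.
\]
Therefore $\Delta z\ge c(n,\theta)R_0^{-2}z^\theta$ wherever $R_0\le|x|\le3R_0$ and $z>2$. Lemma \ref{lemKO} and (\ref{outmax}) give $z\le C(n,\theta)$ for $|x|\ge2R_0$.

Taking $\eta=\kappa(|x|/(2R_0))$ in (\ref{outmass}), we obtain $\int_{|x|>4R_0}u\le C(n,\theta)R_0^{n-2}=M^*$. So $B_{4R_0}$ always contains mass at least $M-M^*$. The remaining assertions follow from (\ref{offU}).
\epr

\section{Discussion}

We have determined when a non-diffusing trail alone can hold a population together. In dimensions one and two the answer is complete for data as in (\ref{data}): the solution localizes if and only if $\theta\ge1$ for $n=1$, and if and only if $\theta>1$ for $n=2$. For $n\ge3$ every solution is diffusive if $\theta\le1$, and this fails for each $\theta>1$. In terms of (\ref{sysv}), the threshold is $\chi+\lambda=1$.

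Some questions are not settled here. We do not claim that the rate in Theorem \ref{thsub} (a) is optimal, and we expect $t^{-1/2}$. For $n\ge3$ and $\theta>1$, the bound on the escaping mass is proved only for radial data. We have located the set $\Sigma$ but have not studied its structure, nor the finiteness of $T$ for $\theta>1+2/n$.

The exponent $\gamma$ in Theorem \ref{thcrit} (b) should depend on the mass. Indeed, for $n=2$, $\theta=1$ and $0<a<1$, the formulas
\[
w=\frac at\,e^{-|x|^2/4t},\qquad\log z=a\int_{|x|^2/4t}^\infty\frac{e^{-y}}y\,dy
\]
define a solution of (\ref{div}) for $x\ne0$. Near the origin, $z$ is comparable to $(t/|x|^2)^a$, and the mass increases from $0$ to $\infty$ as $a$ goes from $0$ to $1$. This suggests that the optimal exponent is $1-a$, with $a$ determined by $M$. We leave the convergence to these profiles as an open problem.

\end{document}
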